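\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\qi}{\mathsf i}
\newcommand{\qj}{\mathsf j}
\newcommand{\qk}{\mathsf k}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\sffamily Gleason's theorem has a finite version\\
in dimension four and higher, but not in $\RR^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Gleason's theorem derives the Born rule from additivity over all orthonormal
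bases. We ask whether a finite set of rays can enforce this rule, to within
$\varepsilon$, on all of its own elements. The answer is positive in every
dimension $d\geq4$, where the least number of rays needed is of order
$\varepsilon^{-(d-1)/2}$ in $\RR^d$ and $\varepsilon^{-(d-1)}$ in $\CC^d$. It is
negative in $\RR^3$, and we leave it open in $\CC^3$. We also construct, in every
dimension $d\geq3$, Kochen--Specker sets for arbitrary finite sets of probability
values, which answers a question of Pitowsky and Ramanathan.
\end{abstract}

\section{Introduction}

In what follows, $\HH$ is $\RR^d$ or $\CC^d$, where $d\geq3$, and
$(e_j)_{1\leq j\leq d}$ is its canonical basis. A ray is identified with the
orthogonal projector onto it, and it is specified by any vector that spans it.
The set $X$ of rays is a compact manifold of real dimension $D=d-1$ in the real
case and $D=2(d-1)$ in the complex case. It carries the metric
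$\dist(x,y)=\|x-y\|=\sqrt{1-\tr(xy)}$. A \emph{basis} is a set of $d$ mutually
orthogonal rays.

Gleason \cite{Gle57} proved in 1957 that a function $f\colon X\to[0,1]$ whose sum
over every basis is $1$ obeys the Born rule
\begin{equation}\label{e:born}
(\forall x\in X)\quad f(x)=\tr(\rho x),
\end{equation}
where $\rho$ is a density operator, i.e., a positive operator of trace $1$. The
hypothesis involves a continuum of measurements. Kochen and Specker \cite{KS67}
showed that finitely many suffice for one consequence of \eqref{e:born}, namely
that $f$ cannot be $\{0,1\}$-valued. How much more can be extracted from finitely
many rays has been studied ever since. Piron \cite{Pir76} compared the values of
$f$ along polygonal spirals, a device which underlies the elementary proof of
\cite{CKM85}, and a constructive proof was given in \cite{RB99}. Following
\cite{Pit98}, Hrushovski and Pitowsky \cite{HP04} showed that any given finite set
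of rays can be enlarged to a finite set whose bases enforce \eqref{e:born}, to
within $\varepsilon$, at the given rays; see also \cite{Pit06}.

This last result says nothing about the values of $f$ at the added rays. To control
them one must add further rays, and the same difficulty reappears. Indeed, finite
sets commonly carry probability assignments that are far from quantum ones
\cite{CSW10,Wri78}. On some special sets, such as the stabilizer rays of $n$
qubits, every assignment is represented by a self-adjoint operator
\cite[Appendix~E]{Fre26}. However, this operator need not be positive, and the set
is fixed once the dimension is. The search for a finite form of Gleason's theorem,
taken up again in \cite{Ram26}, thus leads us to the following formulation.

\begin{definition}\label{d:1}
Let $\Gamma\subset X$, and let
$r(\Gamma)=\sup_{y\in X}\inf_{x\in\Gamma}\dist(x,y)$ be its covering radius. A
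function $f\colon\Gamma\to\RR$ is a \emph{frame function} of weight $\omega$ if its
sum over every basis contained in $\Gamma$ is $\omega$. It is a \emph{state} if, in
addition, $\omega=1$ and $0\leq f\leq1$. It is \emph{quadratic} if
$f=\tr(A\,\cdot)$ for some self-adjoint operator $A$.
\begin{enumerate}
\item $\Gamma$ is \emph{exact} if it is finite and every frame function on $\Gamma$
is quadratic.
\item $\Gamma$ is an \emph{$\varepsilon$-Gleason set} if it is finite,
$r(\Gamma)\leq1/2$, and, for every state $f$ on $\Gamma$, there is a density
operator $\rho$ such that $\max_{x\in\Gamma}|f(x)-\tr(\rho x)|\leq\varepsilon$.
\end{enumerate}
\end{definition}

The condition $r(\Gamma)\leq1/2$ rules out degenerate examples, such as a single
basis, on which $f$ does not determine $\rho$ even approximately.

\begin{question}\label{q:1}
Do $\varepsilon$-Gleason sets exist for every $\varepsilon>0$? If so, how many rays
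must they have?
\end{question}

A related problem goes back to Pitowsky \cite{Pit98}. By compactness, Gleason's
theorem implies that finite sets of rays can exclude any finite list of probability
values not containing $1/d$, but it does not exhibit such sets. Explicit
constructions are known when some ray is assumed to have probability one
\cite{HP04,Ram26}. Without that assumption, Ramanathan \cite{Ram26} treats, for
$d=3$, the lists in which every triple with sum $1$ contains a zero, and he poses
the general case as an open problem.

\begin{question}\label{q:2}
Given a finite set $O\subset[0,1]\smallsetminus\{1/d\}$, can one construct a finite
set of rays that carries no $O$-valued state?
\end{question}

Question~\ref{q:1} has an operational meaning. On an $\varepsilon$-Gleason set,
every theory in which the probability of an outcome is independent of the
measurement containing it agrees with quantum theory, to within $\varepsilon$, on
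every outcome of the experiment. To our knowledge, such sets were not known to exist
for all $\varepsilon$ in any dimension. In Section~\ref{sec:2} we show that they
exist when $d\geq4$, and that their least cardinality is of order
$\varepsilon^{-D/2}$. In Section~\ref{sec:3} we show that they do not exist in
$\RR^3$ when $\varepsilon\leq1/100$. We do not decide the remaining case of $\CC^3$.
Section~\ref{sec:4} answers Question~\ref{q:2} in every dimension $d\geq3$.

\section{A positive answer to Question~\ref{q:1} when $d\geq4$}\label{sec:2}

We call a set of rays \emph{spanning} if it spans the real space of self-adjoint
operators. Unitary images of exact sets are exact. Moreover,
\begin{equation}\label{e:glue}
\text{the union of two exact sets whose intersection is spanning is exact,}
\end{equation}
since the two operators that represent a frame function on the two sets must
coincide. Our plan is to find an exact set that overlaps in this way with its image
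under a rotation of infinite order, and then to chain rotated copies of it.

Let $P$ be Peres' set \cite{Per91} of the $24$ rays $e_j$, $e_j\pm e_l$, and
$(1,\pm1,\pm1,\pm1)$ of $\RR^4$. Let $R$ be the rotation through the angle
$\theta=\arccos(-3/5)$ in the plane of $e_1$ and $e_2$, which fixes the other
vectors $e_j$. The following result is the core of the construction.

\begin{theorem}\label{t:seed}
There is an explicit exact set $\Lambda_0$ of rays of $\RR^4$ that contains
$P\cup RP$.
\end{theorem}

\begin{proof}
\emph{Step 1: $P$ is exact and spanning.}
The ten rays $e_j$ and $e_j+e_l$ $(j<l)$ form a linear basis of the symmetric
matrices. Given a frame function $f$ on $P$, we may therefore subtract a quadratic
function and assume that $f$ vanishes on them. Its weight is then $0$. The bases
made of $e_j+e_l$, $e_j-e_l$, and two canonical rays give $f(e_j-e_l)=0$. Two sign
vectors that differ in exactly two coordinates are completed to a basis by two rays
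of the form $e_j\pm e_l$, so the values of $f$ at them are opposite. Applying this
to the three pairs formed from $(a,b,c,e)$, $(a,b,-c,-e)$, and $(a,-b,c,-e)$ shows
that $f=0$.

\smallskip\noindent
\emph{Step 2: Rays as rotations.}
Identify $\RR^4$ with the quaternions, with basis $(1,\qi,\qj,\qk)$, and identify the
ray of $x$ with the rotation $v\mapsto xvx^{-1}$ of $\RR^3$. Let $J_l$ denote the
half-turn about the axis $l\in\RR^3$. The bases are the sets
$\{g,gJ_l,gJ_m,gJ_n\}$, where $g\in SO(3)$ and $l,m,n$ are mutually orthogonal. For
such axes,
\begin{equation}\label{e:sum}
I+J_l+J_m+J_n=0.
\end{equation}
The set $P$ becomes the rotation group of the cube $C=[-1,1]^3$, which spans the
$3\times3$ matrices. By \eqref{e:sum} and a dimension count, the quadratic functions
of weight $0$ are the functions $g\mapsto\tr(A^\top g)$, where $A\in\RR^{3\times3}$.

By a cube we mean a rotated copy of $C$, and by a diagonal of a cube we mean one of
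its vertices, viewed as a vector of length $\sqrt3$. For cubes $K$ and $L$, let
$[K,L]$ be the set of the rotations that map $L$ onto $K$. This is an orthogonal
image of $P$, hence an exact spanning set. Consider the quadruple
\begin{equation}\label{e:axes}
l=(2,-1,0),\quad m=(1,2,1),\quad n=(1,2,-5),\quad t=(1,-1,1).
\end{equation}
Its images under the rotations of $C$ will be called \emph{admissible}. The axes
$l,m,n$ are mutually orthogonal, $t\cdot l=3$, and $t\cdot m=0$. In
\eqref{e:axes}, $J_mJ_t$ is the half-turn about $(1,0,-1)$, which preserves $C$.
Hence every admissible quadruple satisfies
\begin{equation}\label{e:square}
J_mC=J_tC\quad\text{and}\quad J_nC=J_lJ_tC=J_{t'}J_lC,
\quad\text{where}\quad t'=J_lt.
\end{equation}
Note that $t'$ is a diagonal of $J_lC$. Let $\mathcal K$ consist of $C$ and the cubes
$J_\tau C$, where $\tau$ is a diagonal of $C$. Let $\mathcal L$ consist of $C$ and the
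cubes $J_lC$, $J_mC$, $J_nC$ for all admissible quadruples. We shall prove that
\begin{equation}
\Delta=\bigcup_{K\in\mathcal K,\,L\in\mathcal L}[K,L]
\end{equation}
is exact. Let $f$ be a frame function on $\Delta$. After subtracting a constant, it
has weight $0$. On each set $[K,L]$ we then have $f(g)=\tr(A(K,L)^\top g)$ for a
unique matrix $A(K,L)$, and we must show that these matrices are all equal.

\smallskip\noindent
\emph{Step 3: Four relations.}
Each relation below holds whenever the sets $[\cdot,\cdot]$ involved are among those
that make up $\Delta$. First, let $a,b,c$ be mutually orthogonal axes. If
$g\in[K,L]$, then $gJ_a\in[K,J_aL]$. Summing $f$ over $\{g,gJ_a,gJ_b,gJ_c\}$ and
letting $g$ range over $[K,L]$, we obtain
\begin{equation}\label{e:r1}
A(K,L)+A(K,J_aL)J_a+A(K,J_bL)J_b+A(K,J_cL)J_c=0.
\end{equation}
Next, let $s$ be a diagonal of $L$. There are three axes $c\perp s$ such that
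$J_cL=L$, and they span $s^\perp$. For such an axis, take $a=s$ and $b=s\times c$ in
\eqref{e:r1}. Then $J_aL=J_bL=J_sL$ and $I+J_c=-(J_a+J_b)=2cc^\top/\|c\|^2$, so
that $A(K,J_sL)c=A(K,L)c$. Thus,
\begin{equation}\label{e:r2}
(\exists u\in\RR^3)\quad A(K,J_sL)-A(K,L)=us^\top.
\end{equation}
The map $g\mapsto g^{-1}$ is induced by quaternion conjugation. It preserves bases
and maps $[K,L]$ onto $[L,K]$. The same argument therefore gives, for every diagonal
$\tau$ of $K$,
\begin{equation}\label{e:r3}
(\exists w\in\RR^3)\quad A(J_\tau K,L)-A(K,L)=\tau w^\top.
\end{equation}
Finally, the three rotations in $[K,L]$ that send $s$ to $\tau$ also belong to
$[J_\tau K,J_sL]$, and their sum is $\tau s^\top$. Summing $f$ over them yields
\begin{equation}\label{e:r4}
\tau^\top A(K,L)s=\tau^\top A(J_\tau K,J_sL)s.
\end{equation}

\smallskip\noindent
\emph{Step 4: $\Delta$ is exact.}
Fix $K\in\mathcal K$ and an admissible quadruple, and set $A_0=A(K,C)$ and
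$A_1=A(K,J_lC)$. By \eqref{e:square} and \eqref{e:r2}, there are vectors $u_K$ and
$u_K'$ such that
\begin{equation}
A(K,J_mC)=A_0+u_Kt^\top\quad\text{and}\quad A(K,J_nC)=A_1+u_K't'^\top.
\end{equation}
Take $L=C$ and $(a,b,c)=(l,m,n)$ in \eqref{e:r1}, and apply both sides to $l$ and
to $m$. Since $t\cdot l=t'\cdot l=3$ and $t\cdot m=t'\cdot m=0$, we get
\begin{equation}\label{e:two}
u_K'=-u_K\quad\text{and}\quad(A_1-A_0)m=0.
\end{equation}
For the quadruple \eqref{e:axes}, quarter-turns about the third coordinate axis
leave the cubes $C$ and $J_lC$ unchanged. They send $m$ to $(-2,1,1)$ and
$(-1,-2,1)$, which span $\RR^3$ together with $m$. Hence $A_1=A_0$. By symmetry,
for every admissible quadruple,
\begin{equation}\label{e:five}
(\forall K\in\mathcal K)\quad A(K,J_lC)=A(K,C).
\end{equation}

Now set $A=A(C,C)$, let $\tau$ be a diagonal of $C$, and set $K=J_\tau C$. By
\eqref{e:r3} and \eqref{e:five}, there is a vector $w$, independent of the
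quadruple, such that $A(K,C)=A(K,J_lC)=A+\tau w^\top$. Apply \eqref{e:r4} to this
cube $K$, first with $(L,s)=(C,t)$ and then with $(L,s)=(J_lC,t')$. In view of
\eqref{e:two}, we obtain
\begin{equation}
w\cdot t=\tau\cdot u_C\quad\text{and}\quad w\cdot t'=-\tau\cdot u_C.
\end{equation}
Since $t+t'=(6/5)l$, it follows that $w\cdot l=0$. The admissible vectors $l$ span
$\RR^3$, so $w=0$. In turn, $\tau\cdot u_C=0$ for every $\tau$, so $u_C=0$. Thus
$A(K,C)=A(C,J_tC)=A$. By \eqref{e:r2} and \eqref{e:r3}, the matrix $A(K,J_tC)-A$ is
then a multiple of $\tau t^\top$, and \eqref{e:r4}, applied to the pair $(C,C)$,
shows that it vanishes. We have proved that $A(K,C)=A(K,J_lC)=A(K,J_mC)=A$ for
every $K\in\mathcal K$. By \eqref{e:r1} and \eqref{e:sum}, $A(K,J_nC)=A$ as well.

\smallskip\noindent
\emph{Step 5: Conclusion.}
Set $q=1+2\qi$. The set $\Delta$ contains $P$ and $P(2\qj\pm\qk)$. Since $P\qk=P$
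and $\qk(2\qj\pm\qk)=\mp(1\pm2\qi)$, it contains $Pq$ and $P\bar q$. Its conjugate
$\overline\Delta$ is exact and contains $P$ and $qP$. Hence $\overline\Delta q$ is
exact and contains $Pq$ and $qPq$. By \eqref{e:glue},
$\Lambda_0=\Delta\cup\overline\Delta q$ is exact. Finally, $x\mapsto qxq/5$ fixes
$\qj$ and $\qk$, and it multiplies the plane of $1$ and $\qi$ by $(-3+4\qi)/5$. It
is therefore $R$, and $qPq=RP$.
\end{proof}

Suppose now that $d\geq4$, and regard $\RR^4$ as the real span of $e_1,\ldots,e_4$.
Let $\mathbb U=\{\pm1\}$ in the real case and $\mathbb U=\{\pm1,\pm i\}$ in the
complex case. Let $W$ be the group of monomial matrices with nonzero entries in
$\mathbb U$, and set
\begin{equation}
\Lambda=W\Lambda_0\quad\text{and}\quad S=\{wRw^{-1}\mid w\in W\}.
\end{equation}
We say that a finite set $T$ of unitary operators is \emph{connected} if $I\in T$ and
every element of $T$ is a product $s_1\cdots s_n$ of elements of $S$ whose initial
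products $s_1\cdots s_j$ all lie in $T$.

\begin{corollary}\label{c:chain}
Suppose that $d\geq4$ and let $T$ be connected. Then $T\Lambda$ is exact.
\end{corollary}

\begin{proof}
Let $\Gamma_0\subset\Lambda$ be the spanning set of the rays $e_j$ and
$e_j+\zeta e_l$, where $j<l$ and $\zeta\in\mathbb U$. Let $f$ be a frame function on
$\Lambda$. As in Step~1 above, we may subtract a quadratic function so that $f$
vanishes on $\Gamma_0$. For $w\in W$, the function $x\mapsto f(wx)$ is a frame
function on $\Lambda_0$, because bases of $\RR^4$ are completed by $e_5,\ldots,e_d$.
It is thus quadratic, and it vanishes at the rays $e_j$ and $e_j+e_l$. Hence $f=0$,
and $\Lambda$ is exact.

Next, we check that $R\Gamma_0\subset\Lambda$. The rays $e_1$, $e_2$, and
$e_1\pm e_2$ belong to $P$. If $j\leq2<l$, then $R(e_j+\zeta e_l)=wR(e_j+e_3)$, where
$w\in W$ fixes $e_1$ and $e_2$ and sends $e_3$ to $\zeta e_l$. The remaining rays of
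$\Gamma_0$, including $e_1\pm ie_2$, are fixed by $R$. By $W$-invariance,
$s\Gamma_0\subset\Lambda$ for every $s\in S$. Consequently,
$g\Lambda\cap gs\Lambda$ contains the spanning set $gs\Gamma_0$ for every $g\in T$.
The claim follows from \eqref{e:glue} by induction.
\end{proof}

To obtain small connected sets with well distributed orbits, we use the following
theorem of Lubotzky, Phillips, and Sarnak \cite{LPS86}. In every nontrivial
irreducible unitary representation of $SO(3)$, the average of the six rotations
through $\pm\theta$ about the coordinate axes has norm at most $\sqrt5/3$.

\begin{lemma}\label{l:net}
There is a constant $c$, depending only on $\HH$, with the following property. For
every $r\in\left]0,1\right]$, there is a connected set $T$ such that
$|T|\leq cr^{-D}$ and $r(Te_1)\leq4r$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the invariant probability measure on $X$, and let
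$\pi(g)\varphi=\varphi\circ g^{-1}$ on $L^2(\sigma)$. For $w\in W$, set
$G_w=wSO(3)w^{-1}$, where $SO(3)$ acts on the first three coordinates. Let $\Pi_w$ be
the projector onto the $G_w$-invariant functions. Let $M_w$ be the average of $\pi$
over the six rotations of $G_w$ that correspond to those above, all of which belong
to $S$. Then
\begin{equation}
\langle(I-M_w)\varphi,\varphi\rangle\geq(1-\sqrt5/3)\|\varphi-\Pi_w\varphi\|^2.
\end{equation}
By Givens elimination and, in the complex case, Euler angles, every element of
$SO(d)$, respectively $SU(d)$, is a product of at most $3d^2$ elements of
$\bigcup_wG_w$. This group is transitive on $X$. If $\varphi$ has mean zero,
averaging $\varphi-\pi(g)\varphi$ over it therefore gives
$\|\varphi\|\leq6d^2\max_w\|\varphi-\Pi_w\varphi\|$. It follows that the positive
operator $M=\frac12\big(I+|W|^{-1}\sum_wM_w\big)$ has norm $\lambda<1$ on functions
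of mean zero. It is the expectation of $\pi(s)$ for a random element $s$ of
$S\cup\{I\}$.

Let $\varphi$ be the indicator function of the open ball $B(e_1;r)$. Its measure
$\mu$ is of order $r^D$. Set $N=\lceil1/\mu\rceil$ and $g_n=s_1\cdots s_n$, where
$s_1,\ldots,s_N$ are independent copies of $s$. For every integer $k\geq0$, define
\begin{equation}
F_k=\sum_{n=1}^N\pi(g_n)M^k\varphi\quad\text{and}\quad
Z_k=\{y\in X\mid F_k(y)=0\}.
\end{equation}
The function $\psi=M^k(\varphi-\mu)$ has mean zero and
$\|\psi\|^2\leq\lambda^{2k}\mu$. Hence
\begin{equation}
\mathsf E\|F_k-N\mu\|^2=\sum_{n,n'=1}^N\langle M^{|n-n'|}\psi,\psi\rangle
\leq\frac{2N\mu\lambda^{2k}}{1-\lambda}.
\end{equation}
Chebyshev's inequality gives $\mathsf E\,\sigma(Z_k)\leq2\lambda^{2k}/(1-\lambda)$.
We can thus fix $s_1,\ldots,s_N$ so that
$\sum_{k\geq0}\sigma(Z_k)\leq\kappa=2/(1-\lambda)^2$.

Let $Y\subset X$ be a maximal set with mutual distances at least $2r$. For $y\in Y$,
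let $k(y)$ be the infimum of the integers $k$ such that $B(y;r)\not\subset Z_k$.
These balls are disjoint, so
\begin{equation}
\mu\sum_{y\in Y}k(y)=\sum_{k\geq0}\mu\,|\{y\in Y\mid k(y)>k\}|
\leq\sum_{k\geq0}\sigma(Z_k)\leq\kappa.
\end{equation}
For each $y\in Y$, there are an index $n$ and a product $h$ of at most $k(y)$
elements of $S$ such that $\dist(y,g_nhe_1)<2r$. Let $T$ consist of
$I,g_1,\ldots,g_N$ and, for each $y$, the products of this $g_n$ with the initial
products of $h$. Then $T$ is connected, $|T|\leq1+N+\kappa/\mu$, and
$r(Te_1)\leq4r$.
\end{proof}

The accuracy of a finite set is governed by the square of its covering radius.

\begin{lemma}\label{l:rad}
Let $d\geq3$, let $\Gamma\subset X$ be finite, and set $r=r(\Gamma)$.
\begin{enumerate}
\item\label{l:radi} If $\Gamma$ is exact, contains a basis, and $r^2\leq1/(2d)$,
then $\Gamma$ is a $2dr^2$-Gleason set.
\item\label{l:radii} If $\Gamma$ is an $\varepsilon$-Gleason set, then
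$r^2\leq2(d-1)\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be self-adjoint and let $y$ be an eigenray of $E$ with eigenvalue $\alpha$.
For every ray $x$, there is a number $\beta$ between the extreme eigenvalues of $E$
such that
\begin{equation}\label{e:eig}
\tr(Ex)=\alpha\big(1-\dist^2(x,y)\big)+\beta\dist^2(x,y).
\end{equation}

\ref{l:radi}: A state on $\Gamma$ has the form $\tr(A\,\cdot)$ with $\tr A=1$. If $A$
is positive, we are done. Otherwise, let $-\mu<0$ be its least eigenvalue. Its
largest one is at most $1+(d-1)\mu$. Applying \eqref{e:eig} to a ray of $\Gamma$
within distance $r$ of an eigenray for $-\mu$, we get
$0\leq-\mu(1-r^2)+(1+(d-1)\mu)r^2$, whence $\mu\leq2r^2$. The density operator
$\rho=(A+\mu I)/(1+d\mu)$ satisfies $\|A-\rho\|=\mu\|d\rho-I\|\leq2dr^2$.

\ref{l:radii}: Let $y$ be a ray at distance $r\leq1/2$ from $\Gamma$, and set
\begin{equation}
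A=\frac{(1-r^2)I-y}{d(1-r^2)-1}.
\end{equation}
Then $\tr A=1$ and $0\leq\tr(Ax)\leq1$ on $\Gamma$, so $\tr(A\,\cdot)$ is a state.
Since $\tr(Ay)\leq-r^2/(d-1)$, every density operator $\rho$ satisfies
$\|A-\rho\|\geq r^2/(d-1)$. On the other hand, \eqref{e:eig} and $r\leq1/2$ give
$\max_{x\in\Gamma}|\tr(Ex)|\geq\|E\|/2$ for every self-adjoint $E$. It remains to
take $E=A-\rho$.
\end{proof}

We can now answer Question~\ref{q:1} in dimension at least four.

\begin{theorem}\label{t:main}
Suppose that $d\geq4$. There are constants $c_1,c_2>0$, depending only on $\HH$, such
that the following hold for every $\varepsilon\in\left]0,1\right]$.
\begin{enumerate}
\item\label{t:maini} There is an exact $\varepsilon$-Gleason set with at most
$c_2\varepsilon^{-D/2}$ rays.
\item\label{t:mainii} Every $\varepsilon$-Gleason set has at least
$c_1\varepsilon^{-D/2}$ rays.
\end{enumerate}
\end{theorem}

\begin{proof}
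\ref{t:maini}: Take $T$ from Lemma~\ref{l:net} with $4r=\sqrt{\varepsilon/(2d)}$, and
set $\Gamma=T\Lambda$. This set is exact by Corollary~\ref{c:chain}. It contains the
canonical basis and $Te_1$, and $|\Gamma|\leq c|\Lambda|r^{-D}$.
Lemma~\ref{l:rad}(\ref{l:radi}) applies.

\ref{t:mainii}: By Lemma~\ref{l:rad}(\ref{l:radii}), the closed balls of radius
$\sqrt{2(d-1)\varepsilon}$ centered at the rays of the set cover $X$. Each of them
has measure $O(\varepsilon^{D/2})$.
\end{proof}

The proof uses only the bases contained in the individual sets $g\Lambda$, $g\in T$.
Hence $O(\varepsilon^{-D/2})$ projective measurements suffice.

\section{A negative answer to Question~\ref{q:1} in $\RR^3$}\label{sec:3}

In $\RR^3$ there is an arithmetic obstruction. A sufficiently rich exact set must be
defined over $\QQ$, and it then carries a $p$-adic frame function with at most three
values. One of the functions used below is the parity coloring of Godsil and Zaks
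\cite{GZ88}.

\begin{theorem}\label{t:neg}
Let $\Gamma$ be a finite set of rays of $\RR^3$ on which no nonzero form of degree
$6$ vanishes. Then there is a state $f$ on $\Gamma$ such that
$\max_{x\in\Gamma}|f(x)-\tr(Ax)|\geq1/3$ for every symmetric matrix $A$.
\end{theorem}

\begin{proof}
It is enough to show that $\Gamma$ is not exact. Indeed, suppose that $h$ is a
nonquadratic frame function. After subtracting a best uniform quadratic approximation
and scaling, both $\max|h|$ and the uniform distance from $h$ to the quadratic
functions equal $1$. After a change of sign, the weight $\omega$ of $h$ lies in
$[-3,0]$; we take $\omega=0$ if $\Gamma$ contains no basis. Then
$f=(1+h)/3-\omega/9$ is the required state.

Suppose, then, that $\Gamma$ is exact. No nonzero form of degree $2$ or $4$ vanishes
on $\Gamma$ either. Hence $\Gamma$ is spanning. It also has more than six elements,
so exactness forces it to contain a basis.

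\smallskip\noindent
\emph{Step 1: $\Gamma$ is rational.}
The space of frame functions on $\Gamma$ is defined by linear equations with integer
coefficients. By exactness, its orthogonal complement in $\RR^\Gamma$ is the space of
the linear relations among the matrices $x\in\Gamma$. These relations are therefore
spanned by rational ones. Let $\mathcal A$ be the $\QQ$-span of $\Gamma$. It follows
that a $\QQ$-basis of $\mathcal A$ is an $\RR$-basis of the space $\mathcal S$ of
symmetric matrices. Moreover, $I\in\mathcal A$ and $\tr\mathcal A\subset\QQ$.

Set $B(Y,Z)=YZ+ZY$. Choose a $\QQ$-linear projection
$\Phi\colon\mathcal S\to\mathcal A$, and let $B'$ be the $\RR$-bilinear map that
agrees with $\Phi\circ B$ on $\mathcal A\times\mathcal A$. The symmetric bilinear map
$E=B-B'$ satisfies $E(I,\cdot)=0$ and $E(x,x)=0$ for $x\in\Gamma$. The entries of
$E(vv^\top,vv^\top)$ are quartic forms in $v$, so $E(x,x)=0$ for every ray $x$. For a
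basis $\{x,y,z\}$, we get $E(x,y)+E(x,z)=E(x,I)=0$, together with the two analogous
equations. Hence $E(x,y)=0$. By the spectral theorem, $E=0$. Thus $\mathcal A$ is
closed under $B$, and hence under
\begin{equation}
ZYY'+Y'YZ=\tfrac12\big(B(Z,B(Y,Y'))+B(Y',B(Y,Z))-B(Y,B(Z,Y'))\big).
\end{equation}
Let $e$ be a unit vector in some ray $x_0\in\Gamma$, and set $V=\mathcal Ae$. For
$Y,Y',Z\in\mathcal A$,
\begin{equation}
Ze\cdot YY'e=\tfrac14\tr B(x_0,ZYY'+Y'YZ)\in\QQ.
\end{equation}
Taking $Y=I$ shows that the scalar product is rational on $V$. Since $V$ spans
$\RR^3$, it has dimension $3$ over $\QQ$, and it consists of all the vectors whose
scalar products with $V$ are rational. Hence $\mathcal AV\subset V$. In particular,
every ray of $\Gamma$ is spanned by a vector of $V$.

\smallskip\noindent
\emph{Step 2: A nonconstant frame function with at most three values.}
We use standard facts on quadratic forms \cite[Chapter~IV, \S\S2--3]{Ser73}. A
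rational ternary form that is anisotropic over $\RR$ is anisotropic over $\QQ_p$ for
some prime $p$, and all anisotropic ternary forms over $\QQ_p$ are equivalent up to a
scalar factor. Apply this to the form $\|\cdot\|^2$ on $V$. The rays of $\Gamma$
become rays of $\QQ_p^3$, with orthogonality defined by
\begin{equation}
Q(v)=\begin{cases}
v_1^2-\nu v_2^2+pv_3^2,&\text{if $p$ is odd;}\\
v_1^2+v_2^2+v_3^2,&\text{if $p=2$,}
\end{cases}
\end{equation}
where $\nu$ is a nonsquare unit.

Suppose that $p$ is odd. Let $h(v)\in\{0,1\}$ be the parity of the valuation of
$Q(v)$. The discriminant shows that the sum of $h$ over a basis is odd. It cannot be
$3$, because a diagonal ternary form with unit coefficients is isotropic over
$\QQ_p$. Hence $h$ is a frame function of weight $1$, and it is not constant on
$\Gamma$.

Suppose that $p=2$. Represent each ray by a primitive vector of $\mathbb Z_2^3$, and
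call the ray \emph{even} if this vector has exactly two odd coordinates. Then $Q(v)$
has valuation $1$ for even rays and $0$ for the others. By the discriminant, a basis
contains either no even ray or two of them. There are two cases.
\begin{itemize}
\item $\Gamma$ contains no even ray. By orthogonality, every basis in $\Gamma$
reduces modulo $2$ to the canonical basis. The indicator function $h$ of the
condition $v\equiv(1,0,0)\pmod2$ is then a nonconstant frame function on $\Gamma$.
\item $\Gamma$ contains an even ray, say with $v\equiv(1,1,0)\pmod2$. On rays of this
parity type, define $h(v)\in\{\pm1\}$ by $h(v)\equiv v_1v_2\pmod4$. This is unchanged
when $v$ is multiplied by a unit. Set $h=0$ on all other rays. Two orthogonal even
rays $v$ and $w$ have the same parity type. If this type is $(1,1,0)$, then
$v_1w_1+v_2w_2\equiv0\pmod4$, so $h(v)=-h(w)$. Hence $h$ is a nonzero frame function
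of weight $0$, and it is not constant on $\Gamma$.
\end{itemize}

\noindent
\emph{Step 3: Contradiction.}
By exactness, $h=\tr(A\,\cdot)$ for some $A\in\mathcal S$, and $A$ is not a multiple
of $I$ because $h$ is not constant. Since $h$ takes its values in $\{-1,0,1\}$, the
nonzero sextic form $\prod_{j=-1}^1(v\cdot Av-j\|v\|^2)$ vanishes on $\Gamma$.
\end{proof}

\begin{corollary}
Every finite set $\Gamma$ of rays of $\RR^3$ with $r(\Gamma)\leq1/5$ carries a state
at uniform distance at least $1/3$ from every quadratic function. In particular,
$\RR^3$ contains no $\varepsilon$-Gleason set for $\varepsilon\leq1/100$.
\end{corollary}

\begin{proof}
Let $F$ be a nonzero sextic form, scaled so that the maximum of $|F|$ on the unit
sphere is $F(v)=1$. Along a great circle through $v$, $F$ is a trigonometric
polynomial of degree at most $6$. By Bernstein's inequality, $F\geq1-18\alpha^2$ at
angular distance $\alpha$ from $v$. This is positive for $\alpha\leq\arcsin(1/5)$,
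so $F$ does not vanish on $\Gamma$, and Theorem~\ref{t:neg} applies. The last
assertion follows from Lemma~\ref{l:rad}(\ref{l:radii}).
\end{proof}

\section{Related Kochen--Specker sets}\label{sec:4}

We turn to Question~\ref{q:2}. The sets constructed here depend only on the number of
admissible values, and not on the values themselves. When $d\geq4$, chains of exact
sets give a strong form of the result.

\begin{theorem}\label{t:ks4}
Suppose that $d\geq4$. For every integer $k\geq1$, there is an explicit set of $O(k)$
rays, containing a basis, on which every frame function with at most $k$ values is
constant.
\end{theorem}

\begin{proof}
The set $T=\{s^n\mid s\in S,\ 0\leq n\leq2k\}$ is connected, so $T\Lambda$ is exact.
Let $\tr(A\,\cdot)$ take at most $k$ values on it. For $j\neq l$ and
$\zeta\in\mathbb U$, the set $T\Lambda$ contains the rays
$\cos(n\theta)e_j+\sin(n\theta)\zeta e_l$, $0\leq n\leq2k$. They are distinct because
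$(-3+4i)/5$ is not a root of unity. On the circle of rays
$\cos(\alpha)e_j+\sin(\alpha)\zeta e_l$, a quadratic function is either constant or
takes each value at most twice. Hence $\tr(A\,\cdot)$ is constant on each of these
circles, and $A$ is a multiple of $I$.
\end{proof}

The order $k$ is optimal, since any set with at least two and at most $k$ rays
carries a nonconstant quadratic function with at most $k$ values.

In dimension three we use polygonal spirals instead. They were applied to states that
equal $1$ at some ray in \cite{CKM85,HP04,Pir76}, and equiangular spirals yield a
similar radial monotonicity in \cite[Theorem~2.1]{BCC12}. We combine them with the
quarter-turn symmetrization of \cite{CKM85,Gle57}.

\begin{theorem}\label{t:ks3}
For every integer $k\geq2$, there is an explicit set $\Sigma$ of $k^{O(k)}$ rays of
$\RR^3\subset\CC^3$, containing the canonical basis, such that every state on
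$\Sigma$ with at most $k$ values equals $1/3$ on that basis.
\end{theorem}

\begin{proof}
For each ray $p$ we construct a set $\Sigma(p)\ni p$ of $O(k^{10})$ rays with the
following property.
\begin{quote}
$(*)$\quad If $f$ is a state on $\Sigma(p)$ with at most $k$ values and $f(p)>1/3$,
then $f(x)>f(p)$ for some $x\in\Sigma(p)$.
\end{quote}
This suffices. Let $\Sigma_0$ be the canonical basis, set
$\Sigma_{j+1}=\bigcup_{p\in\Sigma_j}\Sigma(p)$, and take $\Sigma=\Sigma_k$. If a
state on $\Sigma$ with at most $k$ values is not identically $1/3$ on $\Sigma_0$, it
exceeds $1/3$ at some ray of $\Sigma_0$. Then $k$ applications of $(*)$ produce $k+1$
distinct values, which is impossible.

Identify $\RR^3$ with $\CC\times\RR$ so that $p=(0,1)$, and call $\eta=\tr(px)$ the
\emph{height} of the ray $x$. If $0<\eta<1$, then $x=(z,1)$ with
$|z|^2=(1-\eta)/\eta$. In this case, let $x^\circ=(iz,0)$, and let $x^*$ be the ray
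orthogonal to $x$ and $x^\circ$. A \emph{step} leads from $x$ to a ray
$y=(z(1+it),1)$, where $t\in\RR$. Such a ray is orthogonal to $x^*$, and we let $y'$
complete the basis $\{y,y',x^*\}$.

Set $n=6k^2$. For every triple $(a,b,c)$ of nonnegative integers with sum $n$,
\emph{mark} the rays of one basis with heights $a/n$, $b/n$, $c/n$. Such a basis
exists because $(\sqrt a,\sqrt b,\sqrt c)/\sqrt n$ is the last row of an orthogonal
matrix. Let $(z,1)$ and $(\tilde z,1)$ be marked rays with heights
$1>\eta>\tilde\eta>0$. Since $\eta-\tilde\eta\geq1/n$ and the derivative of
$\log((1-\eta)/\eta)$ is at most $-4$, we have $|\tilde z|^2\geq e^{4/n}|z|^2$. Let
$\alpha\in[-\pi,\pi]$ be an argument of $\tilde z/z$, and take $4n$ steps from
$(z,1)$ with $t=\tan(\alpha/(4n))$. They turn $z$ through the angle $\alpha$ and
multiply $|z|^2$ by at most $(1+n^{-2})^{4n}\leq e^{4/n}$. Two more steps, with
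suitable opposite values of $t$, complete a spiral that ends at $(\tilde z,1)$.

To form $\Sigma(p)$, take $p$, the marked rays, and the rays $y$ and $y'$ of all these
spirals. Add $x^\circ$ and $x^*$ for each of them whose height lies in
$\left]0,1\right[$. Finally, add the images of all these rays under the powers of the
quarter-turn $U$ about $p$. The resulting set has $O(n^5)$ rays.

Suppose that $(*)$ fails for $f$, so that $f\leq\mu=f(p)$ on $\Sigma(p)$, with
$\mu>1/3$. Define
\begin{equation}
(\forall x\in\Sigma(p))\quad g(x)=\frac{f(x)+f(Ux)-1+\mu}{3\mu-1}.
\end{equation}
Then $g$ is a frame function of weight $1$ with at most $k^2$ values, and
$g\leq g(p)=1$. If $x$ has height $0$, then $\{p,x,Ux\}$ is a basis, so $g(x)=0$. The
bases $\{x,x^\circ,x^*\}$ now give $g(x)=1-g(x^*)\geq0$. Hence $g$ is nonnegative at
the marked rays and at the rays $y$ and $y'$. For each step we deduce that
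\begin{equation}
g(x)=1-g(x^*)=g(y)+g(y')\geq g(y).
\end{equation}
Let $u_j$ and $v_j$ be the least and greatest values of $g$ at the marked rays of
height $j/n$. The spirals and the marked bases yield
\begin{equation}\label{e:uv}
0=u_0=v_0\leq u_1\leq v_1\leq u_2\leq\cdots\leq u_n
\quad\text{and}\quad
u_a+u_b+u_c\leq1\leq v_a+v_b+v_c
\end{equation}
whenever $a+b+c=n$. Comparing the triples $(j+1,0,n-j-1)$ and $(j-1,3,n-j-2)$ in
\eqref{e:uv}, we get $u_{j+1}\leq u_j+u_4$ for $1\leq j\leq n-2$. If $u_4=0$, then
$u_{n-1}=0$, and the triple $(n-2,2,0)$ gives $1\leq0$. So $u_4>0$. Comparing the
triples $(j,4,n-j-4)$ and $(j+5,0,n-j-5)$, we get $u_{j+6}\geq u_j+u_4$ for
$0\leq j\leq n-6$. Therefore $u_0<u_6<\cdots<u_n$ are $k^2+1$ distinct values of $g$,
a contradiction.
\end{proof}

\begin{corollary}
The answer to Question~\ref{q:2} is positive in every real or complex dimension
$d\geq3$.
\end{corollary}

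\begin{proof}
Take $k\geq\max\{2,|O|\}$. On the sets of Theorems~\ref{t:ks4} and~\ref{t:ks3}, an
$O$-valued state would take the value $1/d\notin O$.
\end{proof}

\begin{remark}
Question~\ref{q:1} remains open in $\CC^3$. Lemma~\ref{l:rad} shows that an
$\varepsilon$-Gleason set there has at least a constant times $\varepsilon^{-2}$
rays, but Theorem~\ref{t:seed} needs a fourth dimension, and the argument of
Theorem~\ref{t:neg} is specific to real scalars. We also do not know whether the
bound in Theorem~\ref{t:ks3} can be made polynomial in $k$.
\end{remark}

\begin{thebibliography}{99}
\small

\bibitem{BCC12}
J.-B. Baillon, P. L. Combettes, and R. Cominetti, There is no variational
characterization of the cycles in the method of periodic projections,
{\it J. Funct. Anal.,} vol. 262, pp. 400--408, 2012.

\bibitem{CSW10}
A. Cabello, S. Severini, and A. Winter, (Non-)contextuality of physical theories as
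an axiom, arXiv:1010.2163, 2010.

\bibitem{CKM85}
R. Cooke, M. Keane, and W. Moran, An elementary proof of Gleason's theorem,
{\it Math. Proc. Cambridge Philos. Soc.,} vol. 98, pp. 117--128, 1985.

\bibitem{Fre26}
M. Frembs, Contextuality in the $n$-qubit Pauli group, arXiv:2608.11993, 2026.

\bibitem{Gle57}
A. M. Gleason, Measures on the closed subspaces of a Hilbert space,
{\it J. Math. Mech.,} vol. 6, pp. 885--893, 1957.

\bibitem{GZ88}
C. D. Godsil and J. Zaks, Colouring the sphere, Research Report CORR 88-12,
University of Waterloo, 1988.

\bibitem{HP04}
E. Hrushovski and I. Pitowsky, Generalizations of Kochen and Specker's theorem and
the effectiveness of Gleason's theorem,
{\it Stud. Hist. Philos. Modern Phys.,} vol. 35, pp. 177--194, 2004.

\bibitem{KS67}
S. Kochen and E. P. Specker, The problem of hidden variables in quantum mechanics,
{\it J. Math. Mech.,} vol. 17, pp. 59--87, 1967.

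\bibitem{LPS86}
A. Lubotzky, R. Phillips, and P. Sarnak, Hecke operators and distributing points on
the sphere I, {\it Comm. Pure Appl. Math.,} vol. 39, pp. S149--S186, 1986.

\bibitem{Per91}
A. Peres, Two simple proofs of the Kochen--Specker theorem,
{\it J. Phys. A,} vol. 24, pp. L175--L178, 1991.

\bibitem{Pir76}
C. Piron, {\it Foundations of Quantum Physics.} Benjamin, Reading, MA, 1976.

\bibitem{Pit98}
I. Pitowsky, Infinite and finite Gleason's theorems and the logic of indeterminacy,
{\it J. Math. Phys.,} vol. 39, pp. 218--228, 1998.

\bibitem{Pit06}
I. Pitowsky, Quantum mechanics as a theory of probability, in:
{\it Physical Theory and its Interpretation,} pp. 213--240. Springer, Dordrecht, 2006.

\bibitem{Ram26}
R. Ramanathan, Strong $O$-valued contextuality: ruling out discrete nondeterministic
alternatives to quantum theory, arXiv:2607.14931, 2026.

\bibitem{RB99}
F. Richman and D. Bridges, A constructive proof of Gleason's theorem,
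{\it J. Funct. Anal.,} vol. 162, pp. 287--312, 1999.

\bibitem{Ser73}
J.-P. Serre, {\it A Course in Arithmetic.} Springer-Verlag, New York, 1973.

\bibitem{Wri78}
R. Wright, The state of the pentagon: A nonclassical example, in:
{\it Mathematical Foundations of Quantum Theory,} (A. R. Marlow, ed.), pp. 255--274.
Academic Press, New York, 1978.

\end{thebibliography}
\end{document}
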